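\documentclass[reqno,oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,mathtools,enumitem}
\usepackage[parfill]{parskip}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\setlist[enumerate]{label=\textup{(\roman*)}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\proj}{\mathsf{proj}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Fr}{Fr}
\newcommand{\lmod}[1]{{#1}\text{-}\mathsf{mod}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bg}{\mathbf{g}}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
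\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}
\newtheorem{Definition}[equation]{Definition}

\title[Frobenius functors and unfoldings]{Frobenius functors and unfoldings of Geiss--Leclerc--Schr\"oer algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We link every Geiss--Leclerc--Schr\"oer algebra to the path algebra of a quiver by an explicit pair of faithful biadjoint functors, with no restriction on the symmetriser or the characteristic. The image is a precluster tilting subcategory of $\tau$-locally free modules that contains all rigid modules. We then determine, in positive characteristic, exactly when two such algebras, or more generally two species of symmetric algebras, admit a biadjoint pair. For connected bipartite quivers this happens if and only if the Cartan matrices have the same smallest eigenvalue. The proof uses Hrushovski's theorem on the graph of Frobenius.
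\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We work over an algebraically closed field $\Bbbk$ of arbitrary characteristic. Our algebras are tensor algebras of pro-species, in the sense of \cite{Kul}, of the following kind.

\begin{Definition}\label{def:species}
A \emph{symmetric species} consists of
\begin{enumerate}
\item a finite acyclic quiver $Q$;
\item a local symmetric algebra $A_i$ for each vertex $i$; and
\item a non-zero $A_j$-$A_i$-bimodule $A_\alpha$, free on either side, for each arrow $\alpha\colon i\to j$.
\end{enumerate}
Put $S\coloneqq\prod_iA_i$ and $V\coloneqq\bigoplus_\alpha A_\alpha$. We call the tensor algebra $A\coloneqq T_S(V)$ a \emph{species algebra}.
\end{Definition}

Let $c_i\coloneqq\dim A_i$ and $D\coloneqq\operatorname{diag}(c_i)$, and let $v$ be the matrix with entries $v_{ji}\coloneqq\dim e_jVe_i$. We set
\[
a_+\coloneqq D^{-1}v,\qquad a_-\coloneqq D^{-1}v^T,\qquad C\coloneqq 2I-a_+-a_-.
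\]
Thus $C$ is a generalised Cartan matrix with symmetriser $D$, and $-a_\pm$ are its two triangular halves.

The main examples are built from $B(c)\coloneqq\Bbbk[\varepsilon]/\langle\varepsilon^c\rangle$. For $g\mid c$ we regard $B(g)$ as the subalgebra of $B(c)$ generated by $\varepsilon^{c/g}$. Choose positive integers $c_i$ and, for each arrow $\alpha\colon i\to j$, a common divisor $g_\alpha$ of $c_i$ and $c_j$. We write $H(Q,\bc,\bg)$ for the species algebra of
\[
H_i\coloneqq B(c_i),\qquad H_\alpha\coloneqq B(c_j)\otimes_{B(g_\alpha)}B(c_i).
\]
The choice $g_\alpha=\gcd(c_i,c_j)$ gives exactly the algebras $H(C,D,\Omega)$ of Geiss--Leclerc--Schr\"oer \cite{GLS17}. Taking all $c_i$ and $g_\alpha$ in $\{1,n\}$ gives the algebras of Heng--Pfeifer \cite{HP}, and taking all $c_i=1$ gives path algebras.

A module $M$ is \emph{locally free} if each $M_i=e_iM$ is free over $A_i$, and \emph{$\tau$-locally free} if the same is true of $\tau^kM$ for every $k\in\ZZ$. It is \emph{rigid} if $\Ext^1(M,M)=0$. A subcategory is \emph{precluster tilting} if it is functorially finite, contains the projective and injective modules, and is closed under direct summands and $\tau^{\pm1}$ \cite{IS}.

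Coulembier--Heng \cite{CH} attach a precluster tilting subcategory to any action of a finite tensor category on a module category. Heng--Pfeifer let Taft algebras coact on their algebras, and prove that the resulting subcategory lies between the rigid and the $\tau$-locally free modules. They express the hope that other actions will do the same for all $H(C,D,\Omega)$. Coactions of their kind need not exist, whichever finite dimensional Hopf algebra is used (Example~\ref{eg:nohopf}). We show that such a subcategory exists all the same, and that it always comes from a path algebra.

Recall that $(F,G)$ is a \emph{Frobenius pair}, and $F$ a \emph{Frobenius functor}, if $G$ is both left and right adjoint to $F$.

\begin{Theorem}[= Theorem~\ref{thm:unfold}]\label{thm:A}
For every $H=H(Q,\bc,\bg)$ there are an explicit acyclic quiver $\tQ$ and a Frobenius pair of faithful functors
\[
\Phi\colon\lmod{\Bbbk\tQ}\longrightarrow\lmod H,\qquad \Psi\colon\lmod H\longrightarrow\lmod{\Bbbk\tQ}.
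\]
The direct summands of the modules $\Phi N$ form a precluster tilting subcategory $\cP$ consisting of $\tau$-locally free modules. If $H=H(C,D,\Omega)$, then $\cP$ contains every rigid module.
\end{Theorem}

The link between $H(C,D,\Omega)$ and a hereditary algebra in \cite{GLS20} passes through lattices over an order and changes the ground field. The functors $\Phi$ and $\Psi$ are exact, are defined on all modules, and commute with $\tau$ up to injective summands. Besides \cite{CH,HP}, the closest earlier result is due to Chen--Wang \cite{CW}. It concerns characteristic $p$ and symmetrisers whose entries are powers of $p$, where such a pair comes from a Morita equivalence with a skew group algebra. The last assertion of Theorem~\ref{thm:A} also removes the restriction on the symmetriser from the answer given in \cite{HP} to the question of \cite{GLS20} on rigid modules.

Theorem~\ref{thm:A} raises the problem of deciding which species algebras are related by Frobenius functors. Let $A$ and $A'$ be species algebras, and mark the data of $A'$ by a prime. Let $E_i$ be the $A$-module $A_i$ on which $V$ acts as zero. A Frobenius functor $F\colon\lmod A\to\lmod{A'}$ preserves locally free modules. Its \emph{rank matrix} is the matrix whose $i$th column is the rank vector of $FE_i$. We say that $A$ is \emph{defined over a finite field} if the algebras $A_i$ and the bimodules $A_\alpha$ have bases with structure constants in a finite subfield of $\Bbbk$. In positive characteristic this holds for every $H(Q,\bc,\bg)$.

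\begin{Theorem}[= Theorem~\ref{thm:class}]\label{thm:B}
The rank matrix $f$ of a Frobenius functor $\lmod A\to\lmod{A'}$ satisfies
\begin{equation}\label{eq:intertwine}
fa_+=a'_+f\qquad\text{and}\qquad fa_-=a'_-f.
\end{equation}
If $A$ and $A'$ are defined over a finite field, then every non-negative integer solution of \eqref{eq:intertwine} has a positive multiple that is the rank matrix of a Frobenius functor.
\end{Theorem}

The existence of a non-zero Frobenius functor is therefore a problem of linear programming. It depends on the algebras only through $a_\pm$ and $a'_\pm$.

\begin{Corollary}\label{cor:C}
Let $A$ and $A'$ be species algebras defined over a finite field.
\begin{enumerate}
\item There is a Frobenius pair of faithful functors between $A$ and the path algebra of an acyclic quiver. Hence $A$ has a precluster tilting subcategory consisting of $\tau$-locally free modules.
\item Suppose that $Q$ and $Q'$ are connected and that each of their vertices is a sink or a source. A non-zero Frobenius functor $\lmod A\to\lmod{A'}$ exists if and only if $C$ and $C'$ have the same smallest eigenvalue. It can then be chosen to be faithful, with faithful adjoint.
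\end{enumerate}
\end{Corollary}

In positive characteristic, part (ii) links the $3$-Kronecker quiver with the $9$-subspace quiver, and the alternating quivers of types $E_8$ and $A_{29}$. Taking $f=D$ in Theorem~\ref{thm:B} links each $H(C,D,\Omega)$ with its Langlands dual $H(C^T,D',\Omega)$. We do not prove the existence part of Theorem~\ref{thm:B} in characteristic zero. Nor do we claim that our functors come from a finite tensor category.

\subsection{Proof overview}
Both existence results are obtained from a chain of adjoint functors
\[
\cdots\dashv F_t\dashv G_t\dashv F_{t+1}\dashv G_{t+1}\dashv\cdots.
\]
If the chain is periodic, then the direct sums over one period form a Frobenius pair.

For $H(Q,\bc,\bg)$ we write down such a chain. The essential input is a basis of $B(c)$ over $B(g)$ that consists of units and whose dual basis consists of the inverses of a similar basis. Newton's interpolation polynomials have this property. The arrows are treated independently of one another, which is why the symmetriser is unrestricted. The resulting functors resemble the pull-up and push-down functors of the coverings studied in \cite{PR}.

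For general species, a functor is specified by an isomorphism of bimodules. This is an algebraic analogue of a connection in Ocneanu's theory of subfactors; see \cite{EK}. Taking the right adjoint twice is a birational self-map of the affine space of connections, and over a finite field Hrushovski's theorem provides a periodic point. We learned this way of producing periodic points from \cite{Fak,BS}. The necessity of \eqref{eq:intertwine} follows from the Euler form by a positivity argument.

\subsection*{Notation and conventions}
Algebras and modules are finite dimensional over $\Bbbk$, and functors are $\Bbbk$-linear. We write $\lmod A$ for the category of left $A$-modules and $(-)^*$ for the $\Bbbk$-dual. The notation $F\dashv G$ means that $F$ is left adjoint to $G$.

\section{Preliminaries: Frobenius functors and their images}

Both functors of a Frobenius pair are exact. Each has exact adjoints, so each preserves projective and injective modules. Consequently the two adjunctions extend to all $\Ext$ groups.

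The next statement is the counterpart of \cite[Theorem 1.1(i)]{CH} for a single Frobenius pair. It rests on the familiar fact that Frobenius functors commute with Nakayama functors.

\begin{Proposition}\label{prop:image}
Let $F\colon\lmod\Lambda\to\lmod A$ be a Frobenius functor whose adjoint $G$ is faithful. Then $\cP\coloneqq\add F(\lmod\Lambda)$ is precluster tilting.
\end{Proposition}

\begin{proof}
The counit $FGM\to M$ of $F\dashv G$ is a right $\cP$-approximation, and the unit $M\to FGM$ of $G\dashv F$ is a left $\cP$-approximation. Since $G$ is faithful, the first map is surjective and the second is injective. So $\cP$ is functorially finite and contains the projective and injective modules.

Let $\nu$ denote the Nakayama functors. For a projective $\Lambda$-module $P$ and an $A$-module $M$ there are natural isomorphisms
\begin{align*}
\Hom(M,F\nu P)&\cong\Hom(GM,\nu P)\cong\Hom(P,GM)^*\\
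&\cong\Hom(FP,M)^*\cong\Hom(M,\nu FP).
\end{align*}
Hence $F\nu\cong\nu F$ on projective modules. Let $P_1\to P_0$ be a minimal projective presentation of $N$. Then $FP_1\to FP_0$ is a projective presentation of $FN$, possibly not minimal. Therefore
\[
F\tau N\cong\ker(\nu FP_1\to\nu FP_0)\cong\tau FN\oplus J
\]
with $J$ injective. This shows $\tau\cP\subseteq\cP$. The argument for $\tau^{-1}$ is dual.
\end{proof}

\section{Species algebras}

Let $A=T_S(V)$ be a species algebra. An $A$-module is an $S$-module $M$ together with an $S$-linear map $\mu_M\colon V\otimes_SM\to M$. The facts in this section are standard; compare \cite{GLS17,Kul}.

Every module $M$ has an exact sequence
\[
0\to A\otimes_SV\otimes_SM\to A\otimes_SM\to M\to0.
\]
The algebra $A$ is projective over $S$ on either side. Applying $\Hom_A(-,N)$ therefore gives an exact sequence
\begin{equation}\label{eq:les}
\begin{aligned}
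0&\to\Hom_A(M,N)\to\Hom_S(M,N)\xrightarrow{\ \delta\ }\Hom_S(V\otimes_SM,N)\\
&\to\Ext^1_A(M,N)\to\Ext^1_S(M,N)\to\Ext^1_S(V\otimes_SM,N),
\end{aligned}
\end{equation}
where $\delta(\varphi)=\mu_N\circ(1\otimes\varphi)-\varphi\circ\mu_M$.

\begin{Lemma}\label{lem:euler}
A module is locally free if and only if it has projective dimension at most $1$. If $M$ and $N$ are locally free with rank vectors $r$ and $s$, then
\[
\dim\Hom_A(M,N)-\dim\Ext_A^1(M,N)=s^T(D-v)r.
\]
\end{Lemma}

\begin{proof}
If $M$ is locally free, then the first sequence above is a projective resolution. Conversely, a finite projective resolution over $A$ restricts to one over the self-injective algebra $S$. So each $M_i$ is projective, hence free, over the local algebra $A_i$. The formula follows from \eqref{eq:les}, whose second and third terms have dimensions $\sum_ic_ir_is_i$ and $\sum_{i,j}v_{ji}r_is_j$.
\end{proof}

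In particular, Frobenius functors between species algebras preserve locally free modules. Every module over the path algebra of an acyclic quiver is locally free, so Proposition~\ref{prop:image} gives the following.

\begin{Proposition}\label{prop:taulf}
Let $F$ be a Frobenius functor from the modules over the path algebra of an acyclic quiver to $\lmod A$, with faithful adjoint. Then the direct summands of the modules $FN$ form a precluster tilting subcategory consisting of $\tau$-locally free modules. \qed
\end{Proposition}

\section{Periodic chains of adjoint functors}

\subsection{Dual bases for truncated polynomial algebras}
Let $c=gm$, and put $R\coloneqq B(g)\subseteq B\coloneqq B(c)$ and $z\coloneqq\varepsilon^m\in R$. The elements $1,\varepsilon,\dots,\varepsilon^{m-1}$ form an $R$-basis of $B$. Let $\pi\colon B\to R$ take the coefficient of $\varepsilon^{m-1}$ in this basis. Let $\tr_B\colon B\to\Bbbk$ take the coefficient of $\varepsilon^{c-1}$, and let $\tr_R\colon R\to\Bbbk$ take the coefficient of $z^{g-1}$. The form $(w,w')\mapsto\tr_B(ww')$ is non-degenerate, and $\tr_B=\tr_R\circ\pi$.

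\begin{Lemma}\label{lem:newton}
There are units $b(t,r)\in B$, for $t\in\ZZ$ and $0\le r<m$, which are periodic in $t$ and satisfy
\[
\pi\bigl(b(t,r)\,b(t+1,r')^{-1}\bigr)=\delta_{rr'}.
\]
In particular, $(b(t,r))_r$ and $(b(t+1,r)^{-1})_r$ are $R$-bases of $B$, dual with respect to $\pi$.
\end{Lemma}

\begin{proof}
We first choose units $\lambda_1,\dots,\lambda_m$ of $R$ for which
\[
\omega\coloneqq(\varepsilon-\lambda_1)\cdots(\varepsilon-\lambda_m)
\]
is a unit of $R$ of finite order. In characteristic zero, choose $\xi\in R$ with $\xi^m=z-1$, and put $\lambda_k=\zeta^k\xi$ for a primitive $m$th root of unity $\zeta$. Then $\omega=1$. In characteristic $p$, let the $\lambda_k\in\Bbbk$ be the roots of $T^m-1$, listed with multiplicities. Then $\omega=z-1$, and $\omega^{p^n}=-1$ for large $n$.

Extend the $\lambda_k$ to all $k\in\ZZ$ with period $m$. Each $\varepsilon-\lambda_k$ is a unit of $B$. So there are units $n_k$, for $k\in\ZZ$, with $n_0=1$ and $n_k=(\varepsilon-\lambda_k)n_{k-1}$. They satisfy $n_{k+m}=\omega n_k$. Put
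\[
b(t,r)\coloneqq\omega^{-t}n_{t+r}.
\]
Then $b(t+m,r)=\omega^{1-m}b(t,r)$, so these elements are periodic in $t$. Moreover,
\[
b(t,r)\,b(t+1,r')^{-1}=\omega\,\frac{n_{t+r}}{n_{t+r'+1}}=\frac{n_{t+r+m}}{n_{t+r'+1}}.
\]
If $r>r'$, the middle expression is a polynomial in $\varepsilon$ over $R$ of degree $r-r'-1\le m-2$. If $r\le r'$, the last expression is a monic polynomial of degree $m-1-(r'-r)\ge0$. This proves the formula. Since $B$ is free of rank $m$ over $R$, two biorthogonal families of size $m$ are bases.
\end{proof}

\subsection{The unfolding of \texorpdfstring{$H(Q,\bc,\bg)$}{H(Q,c,g)}}\label{sec:unfold}
Fix $H=H(Q,\bc,\bg)$, and let $L$ be the least common multiple of the $c_i$.

\begin{Definition}
The quiver $\tQ$ has vertices $(i,s)$ for $i\in Q_0$ and $s\in\ZZ/(L/c_i)$. For each arrow $\alpha\colon i\to j$ of $Q$ and each integer $0\le s<L/g_\alpha$, it has an arrow $(\alpha,s)\colon(i,s)\to(j,s)$.
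\end{Definition}

The quiver $\tQ$ maps onto $Q$, so it is acyclic.

Fix $\alpha\colon i\to j$ and put $R\coloneqq B(g_\alpha)$. Lemma~\ref{lem:newton} gives elements $b_i(t,r)$ and $b_j(t,r)$ for the extensions $R\subseteq H_i$ and $R\subseteq H_j$. We denote the corresponding maps by $\pi_i,\pi_j,\tr_i,\tr_j$. For $\gamma=(\alpha,s)$ put
\[
p_t^\gamma\coloneqq b_j\bigl(t,\lfloor sc_j/L\rfloor\bigr),\qquad
q_t^\gamma\coloneqq b_i\bigl(t,\lfloor sc_i/L\rfloor\bigr),\qquad
u_t^\gamma\coloneqq p_t^\gamma\otimes(q_t^\gamma)^{-1}\in H_\alpha.
\]
Define a right $H_i$-linear map $\psi_t^\gamma\colon H_\alpha\to H_i$ and a left $H_j$-linear map $\phi_t^\gamma\colon H_\alpha\to H_j$ by
\begin{align*}
\psi_t^\gamma(w'\otimes w)&\coloneqq\pi_j\bigl(w'(p_{t+1}^\gamma)^{-1}\bigr)\,q_t^\gamma w,\\
\phi_t^\gamma(w'\otimes w)&\coloneqq w'(p_{t+1}^\gamma)^{-1}\,\pi_i(q_t^\gamma w).
\end{align*}

\begin{Lemma}\label{lem:coordinates}
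Let $x$ and $y$ be vertices of $\tQ$ over $i$ and $j$ respectively.
\begin{enumerate}
\item As $\gamma$ runs through the arrows over $\alpha$ ending at $y$, the $u_t^\gamma$ form a right $H_i$-basis of $H_\alpha$, with coordinate functions $\psi_t^\gamma$.
\item As $\gamma$ runs through the arrows over $\alpha$ starting at $x$, the $u_{t+1}^\gamma$ form a left $H_j$-basis of $H_\alpha$, with coordinate functions $\phi_t^\gamma$.
\item For every $\gamma$ over $\alpha$ we have $\tr_i\circ\,\psi_t^\gamma=\tr_j\circ\,\phi_t^\gamma$.
\end{enumerate}
\end{Lemma}

\begin{proof}
On the arrows $(\alpha,s)$ ending at $y$, the number $\lfloor sc_j/L\rfloor$ takes each of the values $0,\dots,c_j/g_\alpha-1$ once. By Lemma~\ref{lem:newton}, the $p_t^\gamma$ form an $R$-basis of $H_j$ with dual basis $(p_{t+1}^\gamma)^{-1}$. Since the $q_t^\gamma$ are units, this proves (i). Likewise, on the arrows starting at $x$, the $(q_{t+1}^\gamma)^{-1}$ form an $R$-basis of $H_i$ with dual basis $q_t^\gamma$. This proves (ii). Both maps in (iii) send $w'\otimes w$ to
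\[
\tr_R\Bigl(\pi_j\bigl(w'(p_{t+1}^\gamma)^{-1}\bigr)\,\pi_i(q_t^\gamma w)\Bigr).\qedhere
\]
\end{proof}

For an $H$-module $M$, define a representation $\Psi_tM$ of $\tQ$ by placing the vector space $M_i$ at every vertex over $i$ and letting $\gamma$ act as $u_t^\gamma$. For a representation $N$ of $\tQ$, define an $H$-module $\Phi_tN$ by
\[
(\Phi_tN)_i\coloneqq\bigoplus_{x\text{ over }i}H_i\otimes_\Bbbk N_x,\qquad
h\cdot(w\otimes n)\coloneqq\sum_{\gamma}\phi_t^\gamma(hw)\otimes\gamma n.
\]
Here $h\in H_\alpha$, $w\in H_i$ and $n\in N_x$, and $\gamma$ runs through the arrows over $\alpha$ starting at $x$. The functors $\Phi_t$ and $\Psi_t$ are exact and faithful, and they are periodic in $t$.

\begin{Proposition}\label{prop:chain}
For all $t\in\ZZ$ we have $\Psi_t\dashv\Phi_t\dashv\Psi_{t+1}$.
\end{Proposition}

\begin{proof}
An $S$-linear map $\Phi_tN\to M$ is the same as a family of linear maps $f_x\colon N_x\to M_i$, for $x$ over $i$. It is $H$-linear if and only if
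\[
\sum_{\gamma\colon x\to y}\phi_t^\gamma(h)\,f_y(\gamma n)=h\,f_x(n)
\]
for all $\alpha\colon i\to j$, all $x$ over $i$, and all $h\in H_\alpha$ and $n\in N_x$. The sum is over the arrows over $\alpha$ starting at $x$. Both sides are left $H_j$-linear in $h$. By Lemma~\ref{lem:coordinates}(ii), the condition is therefore equivalent to $f_y(\gamma n)=u_{t+1}^\gamma f_x(n)$ for all $\gamma\colon x\to y$. This says that $(f_x)$ is a morphism $N\to\Psi_{t+1}M$. Hence $\Phi_t\dashv\Psi_{t+1}$.

For $x$ over $i$, let $\kappa_x\colon(\Phi_tN)_i\to N_x$ be the projection to $H_i\otimes N_x$ followed by $\tr_i\otimes1$. Since $\tr_i$ is non-degenerate, composition with the $\kappa_x$ identifies $H_i$-linear maps from any module $W$ to $(\Phi_tN)_i$ with families of linear maps $W\to N_x$. Thus an $S$-linear map $f\colon M\to\Phi_tN$ is the same as the family $f_x\coloneqq\kappa_xf$.

Apply the same remark to $W=H_\alpha\otimes_{H_i}M_i$ at the vertex $j$. It shows that $f$ is $H$-linear if and only if $f_y(hm)=\kappa_y(hf(m))$ for all $\alpha$, all $y$ over $j$, and all $h\in H_\alpha$ and $m\in M_i$. By Lemma~\ref{lem:coordinates}(iii) we have $\tr_j\phi_t^\gamma(hw)=\tr_i(\psi_t^\gamma(h)w)$. So the condition reads
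\[
f_y(hm)=\sum_{\gamma\colon x\to y}\gamma f_x\bigl(\psi_t^\gamma(h)m\bigr),
\]
where the sum is now over the arrows over $\alpha$ ending at $y$. By Lemma~\ref{lem:coordinates}(i), this is equivalent to $f_y(u_t^\gamma m)=\gamma f_x(m)$ for all $\gamma\colon x\to y$. This says that $(f_x)$ is a morphism $\Psi_tM\to N$. Hence $\Psi_t\dashv\Phi_t$.
\end{proof}

\begin{Example}
Take $Q\colon1\xrightarrow{\alpha}2$ and $\bc=(1,2)$ in characteristic zero. Then $\tQ$ has type $A_3$, and the chain has period $2$. With $\xi^2=-1$, we have
\[
\Psi_0M=\Bigl(M_1\xrightarrow{\ \alpha\ }M_2\xleftarrow{(\varepsilon+\xi)\alpha}M_1\Bigr),
\]
and $\Psi_1M$ is its mirror image.
\end{Example}

\subsection{Connections over finite fields}
Let $A=T_S(V)$ and $A'=T_{S'}(V')$ be species algebras. In this subsection, juxtaposition denotes the tensor product over $S$ or $S'$. For a non-negative integer matrix $x$ indexed by $Q_0'\times Q_0$, put
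\[
X\coloneqq\bigoplus_{i',i}(A'_{i'}\otimes_\Bbbk A_i)^{\oplus x_{i'i}},\qquad
Y\coloneqq\bigoplus_{i',i}(A_i\otimes_\Bbbk A'_{i'})^{\oplus x_{i'i}}.
\]
These bimodules are projective on either side. Symmetrising forms on $S$ and $S'$ give bimodule isomorphisms $\Hom_{S'}(X,S')\cong X^*\cong Y$ and $\Hom_S(Y,S)\cong Y^*\cong X$. So $X\otimes_S-$ and $Y\otimes_{S'}-$ form a Frobenius pair. Let $\eta\colon S\to YX$ and $\epsilon\colon XY\to S'$ be the unit and counit of the adjunction in which $X\otimes_S-$ is the left adjoint.

A \emph{connection} on $X$ is a bimodule map $u\colon V'X\to XV$. It defines a functor $F_u\colon\lmod A\to\lmod{A'}$ that sends $M$ to $XM$, with structure map $X\mu_M\circ uM$. In the same way, a connection $VY\to YV'$ on $Y$ defines a functor in the opposite direction. The \emph{mate} of a bimodule map $w\colon XV\to V'X$ is the connection
\[
w^\sharp\colon VY\xrightarrow{\ \eta VY\ }YXVY\xrightarrow{\ YwY\ }YV'XY\xrightarrow{\ YV'\epsilon\ }YV'.
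\]
By the triangle identities, $w\mapsto w^\sharp$ is a linear bijection. The next lemma is an instance of Kelly's doctrinal adjunction \cite{Kel}.

\begin{Lemma}\label{lem:mate}
If $u$ is an invertible connection on $X$, then $F_u\dashv F_{(u^{-1})^\sharp}$.
\end{Lemma}

\begin{proof}
Put $w=u^{-1}$. Let $\varphi\colon XM\to N$ be $S'$-linear, with adjunct $\bar\varphi\colon M\to YN$. Then $\varphi$ is a morphism $F_uM\to N$ if and only if
\[
\varphi\circ X\mu_M=\mu_N\circ V'\varphi\circ wM
\]
as maps $XVM\to N$. The adjunct of the left side is $\bar\varphi\circ\mu_M$. Substituting $\varphi=\epsilon N\circ X\bar\varphi$, we find that the adjunct of the right side is
\[
Y\mu_N\circ YV'\varphi\circ YwM\circ\eta VM=Y\mu_N\circ w^\sharp N\circ V\bar\varphi.
\]
These two adjuncts agree exactly when $\bar\varphi$ is a morphism $M\to F_{w^\sharp}N$.
\end{proof}

We use the following theorem of Hrushovski \cite[Corollary 1.2]{Hru}. A geometric proof is given in \cite[Theorem 0.1]{Var}.

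\begin{Theorem}\label{thm:hru}
Let $U$ and $W$ be irreducible varieties over $\overline{\FF}_q$, where $W$ is defined over $\FF_q$ with Frobenius morphism $\Fr$. Let $\iota,\rho\colon U\to W$ be dominant morphisms. For every sufficiently large $n$ there is a point $u\in U(\overline{\FF}_q)$ with $\rho(u)=\Fr^n(\iota(u))$.
\end{Theorem}

\begin{Proposition}\label{prop:periodic}
Suppose that $A$ and $A'$ are defined over a finite field and that $f\coloneqq xD$ satisfies \eqref{eq:intertwine}. Then $\ell f$ is the rank matrix of a Frobenius functor for some $\ell\ge1$.
\end{Proposition}

\begin{proof}
Let $W$ and $W'$ be the vector spaces of connections on $X$ and on $Y$. Let $W^\circ$ and $W'^\circ$ be the open subsets of invertible connections. We first show that these are non-empty.

The bimodules $e_{i'}V'Xe_i$ and $e_{i'}XVe_i$ are free over $A'_{i'}\otimes A_i^{\mathrm{op}}$. Their ranks are the $(i',i)$ entries of $a'_+x$ and $xvD^{-1}$. Similarly, $e_iYV'e_{i'}$ and $e_iVYe_{i'}$ are free over $A_i\otimes(A'_{i'})^{\mathrm{op}}$, and their ranks are the $(i',i)$ entries of $a'_-x$ and $xv^TD^{-1}$. Multiplying \eqref{eq:intertwine} on the right by $D^{-1}$ gives
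\[
a'_+x=xvD^{-1},\qquad a'_-x=xv^TD^{-1}.
\]
Hence $V'X\cong XV$ and $VY\cong YV'$, as required.

The map $r(u)\coloneqq(u^{-1})^\sharp$ is an open immersion $W^\circ\to W'$. The second adjunction between $X$ and $Y$ gives in the same way an open immersion $r'\colon W'^\circ\to W$. Since $W'$ is irreducible, $U\coloneqq r^{-1}(W'^\circ)$ is a non-empty open subset of $W$. The map
\[
\rho\coloneqq r'\circ r\colon U\to W
\]
is an open immersion, and so it is dominant. By Lemma~\ref{lem:mate}, for every $u\in U$ we have
\[
F_u\dashv F_{r(u)}\dashv F_{\rho(u)}.
\]

Choose a finite field $\FF_q$ over which both species are defined. Symmetrising forms make up a non-empty open subset of the space of trace forms. After enlarging $\FF_q$, we may therefore take our symmetrising forms to be defined over it. Then $W$, $U$ and $\rho$ are defined over $\FF_q$.

Apply Theorem~\ref{thm:hru} with $\iota$ the inclusion. We obtain $n$ and $u\in U(\overline{\FF}_q)$ with $\rho(u)=\Fr^n(u)$. The points $u_t\coloneqq\Fr^{nt}(u)$ lie in $U$, and $\rho(u_t)=u_{t+1}$ because $\rho$ commutes with $\Fr$. Since $u$ has coordinates in a finite field, $u_\ell=u_0$ for some $\ell\ge1$. Consequently
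\[
\bigoplus_{t=0}^{\ell-1}F_{u_t}\qquad\text{and}\qquad\bigoplus_{t=0}^{\ell-1}F_{r(u_t)}
\]
form a Frobenius pair. Finally, $F_{u_t}E_i=Xe_i$ has rank $x_{i'i}c_i=f_{i'i}$ at the vertex $i'$.
\end{proof}

\section{Proofs of the main theorems}

\subsection{The unfolding theorem}
Keep the notation of Section~\ref{sec:unfold}. Let $\ell$ be a common period of the elements chosen in Lemma~\ref{lem:newton} for all arrows of $Q$, and put
\[
\Phi\coloneqq\bigoplus_{t=0}^{\ell-1}\Phi_t,\qquad\Psi\coloneqq\bigoplus_{t=0}^{\ell-1}\Psi_t,\qquad d\coloneqq\ell^2L.
\]

\begin{Theorem}\label{thm:unfold}
The functors $\Phi$ and $\Psi$ are faithful and form a Frobenius pair. The subcategory $\cP=\add\Phi(\lmod{\Bbbk\tQ})$ is precluster tilting and consists of $\tau$-locally free modules. If $H=H(C,D,\Omega)$ and $M$ is rigid, then $\Phi\Psi M\cong M^{\oplus d}$, and in particular $M\in\cP$.
\end{Theorem}

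The assertion about rigid modules requires two lemmas.

\begin{Lemma}\label{lem:rigid}
A rigid module $M$ over $H(Q,\bc,\bg)$ has projective dimension at most $1$.
\end{Lemma}

\begin{proof}
For indecomposable $B(c)$-modules of lengths $a$ and $b$, both $\Ext^1$ and the stable $\underline{\Hom}$ have dimension $\min(a,b,c-a,c-b)$. So $\Ext_S^1$ and $\underline{\Hom}_S$ always have the same dimension.

Take $N=M$ in \eqref{eq:les}. Since $M$ is rigid, $\delta$ is surjective and the last map is injective. The functor $V\otimes_S-$ preserves projective modules, so $\delta$ induces a surjection
\[
\underline{\Hom}_S(M,M)\to\underline{\Hom}_S(V\otimes_SM,M).
\]
The injectivity on $\Ext^1_S$ shows that the source has dimension at most that of the target. Hence this surjection is bijective. As $\delta(\id_M)=0$, the identity of $M$ factors through a projective $S$-module. Thus $M$ is locally free, and Lemma~\ref{lem:euler} applies.
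\end{proof}

We refer to \cite[Section 3]{AIR} for two-term silting complexes and their mutations.

\begin{Lemma}\label{lem:mutation}
Let $E$ be a self-adjoint triangle endofunctor of $K^b(\proj H)$ that preserves projective modules and acts on the Grothendieck group as multiplication by $d$. Let $T$ be a basic two-term silting complex obtained from $H$ by a sequence of mutations. Then $EZ\cong Z^{\oplus d}$ for all $Z\in\add T$.
\end{Lemma}

\begin{proof}
The indecomposable summands of $T$ give a basis of the Grothendieck group. So it suffices to prove that $ET\in\add T$. This holds for $T=H$.

Suppose the conclusion holds for $T=Z\oplus U$, with $Z$ indecomposable. Its left mutation $Z'\oplus U$ is defined by a triangle
\[
Z\xrightarrow{\ a\ }U'\to Z'\to Z[1]
\]
in which $a$ is a minimal left $(\add U)$-approximation. A morphism $EZ\to U$ is adjoint to a morphism $Z\to EU$. The latter factors through $a$, because $EU\in\add U$. Hence $Ea$ is a left $(\add U)$-approximation of $EZ\cong Z^{\oplus d}$. It is therefore the direct sum of $a^{\oplus d}$ and a map $0\to U''$ with $U''\in\add U$. Taking cones gives $EZ'\in\add(Z'\oplus U)$. Right mutations are treated dually.
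\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unfold}]
The first assertion follows by summing the adjunctions of Proposition~\ref{prop:chain} over one period. The second is Proposition~\ref{prop:taulf}.

The functor $E\coloneqq\Phi\Psi$ is exact and self-adjoint, and it preserves projective modules. There are $L/c_i$ vertices over $i$, so $\dim(EM)_i=d\dim M_i$ for every module $M$. The dimension vectors of the indecomposable projective modules form a triangular matrix with diagonal entries $c_i$, so they are linearly independent. Thus $E$ induces a functor satisfying the hypotheses of Lemma~\ref{lem:mutation}.

Now let $H=H(C,D,\Omega)$. By Lemma~\ref{lem:rigid} and the Auslander--Reiten formula, the rigid, $\tau$-rigid and partial tilting modules coincide. By \cite[Section 3]{AIR}, the exchange graph of two-term silting complexes is therefore that of support tilting pairs. By \cite[Theorem 1.1]{GLS20}, this graph is isomorphic to the exchange graph of support tilting pairs of a hereditary Artin algebra, and the latter is connected \cite{Hub}. So Lemma~\ref{lem:mutation} applies to every basic two-term silting complex.

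If $M$ is rigid, then its minimal projective resolution $Z$ lies in $\add T$ for some such complex $T$ \cite[Theorems 2.10 and 3.2]{AIR}. Taking cohomology in $EZ\cong Z^{\oplus d}$ gives $EM\cong M^{\oplus d}$.
\end{proof}

\subsection{The classification theorem}

\begin{Theorem}\label{thm:class}
Let $A$ and $A'$ be species algebras.
\begin{enumerate}
\item The rank matrix $f$ of a Frobenius functor $\lmod A\to\lmod{A'}$ satisfies \eqref{eq:intertwine}. The rank matrix of its adjoint is $D^{-1}f^TD'$.
\item If $A$ and $A'$ are defined over a finite field, then every non-negative integer solution of \eqref{eq:intertwine} has a positive multiple that is the rank matrix of a Frobenius functor.
\end{enumerate}
\end{Theorem}

The two adjunctions give linear equations between the rank matrices. The next lemma uses non-negativity and acyclicity to extract \eqref{eq:intertwine} from them.

\begin{Lemma}\label{lem:positivity}
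Let $f$ and $h$ be non-negative matrices indexed by $Q'_0\times Q_0$ such that
\begin{equation}\label{eq:z}
z\coloneqq D'f-hD=v'f-hv=v'^Tf-hv^T.
\end{equation}
Then $z=0$.
\end{Lemma}

\begin{proof}
We induct on $|Q_0|+|Q'_0|$. There is nothing to prove if one of the quivers is empty.

Let $i$ be a source of $Q$. Column $i$ of $hv^T$ vanishes, so for every vertex $i'$ we have
\begin{equation}\label{eq:source}
z_{i'i}=c'_{i'}f_{i'i}-c_ih_{i'i}=\sum_{j'}v'_{j'i'}f_{j'i}.
\end{equation}
This has two consequences.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If there is an arrow $i'\to j'$ and $f_{j'i}>0$, then $f_{i'i}>0$.
\item If there is an arrow $i'\to j'$ and $i'$ is a source, then $f_{j'i}=0$. Indeed, row $i'$ of $v'f$ vanishes, so \eqref{eq:z} gives $z_{i'i}\le0$.
\end{enumerate}
Every vertex of $Q'$ that is not a source is reached from a source by a path of positive length. By (a) and (b), column $i$ of $f$ is therefore supported on the sources of $Q'$. The sum in \eqref{eq:source} then vanishes. So column $i$ of $z$ is zero, and column $i$ of $h$ is also supported on the sources.

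The equations \eqref{eq:z} keep their form when we exchange $Q$ with $Q'$ and replace $(f,h)$ by $(h^T,f^T)$. Hence, for every source $i'$ of $Q'$, row $i'$ of $z$ is zero, and rows $i'$ of $f$ and $h$ are supported on the sources of $Q$.

It follows that \eqref{eq:z} remains valid after deleting all sources from both quivers, together with the corresponding rows and columns. By induction, the remaining entries of $z$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Let $(F,G)$ be a Frobenius pair with rank matrices $f$ and $h^T$. For all $n$ we have
\[
\Ext^n(FE_i,E'_{i'})\cong\Ext^n(E_i,GE'_{i'}),\qquad\Ext^n(E'_{i'},FE_i)\cong\Ext^n(GE'_{i'},E_i).
\]
By Lemma~\ref{lem:euler}, these give
\[
(D'-v')f=h(D-v),\qquad(D'-v'^T)f=h(D-v^T),
\]
which is \eqref{eq:z}. Lemma~\ref{lem:positivity} yields $h=D'fD^{-1}$, together with $v'f=hv$ and $v'^Tf=hv^T$. Substituting the first equation into the other two proves (i).

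For (ii), replace $f$ by a positive multiple such that $x=fD^{-1}$ has integer entries, and apply Proposition~\ref{prop:periodic}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
An exact functor is faithful if it annihilates no simple module, and each $E_i$ is filtered by copies of one simple module. By Theorem~\ref{thm:class}(i), both functors of a Frobenius pair are therefore faithful as soon as $f$ has no zero row and no zero column.

For (i), form a quiver with vertices $(i,s)$, where $i\in Q_0$ and $s\in\ZZ/c_i$. For all $i,j$ and each integer $0\le s<v_{ji}$, add an arrow $(i,s)\to(j,s)$. Each vertex over $j$ receives $v_{ji}/c_j$ arrows from the vertices over $i$. Each vertex over $i$ sends $v_{ji}/c_i$ arrows to the vertices over $j$. These two statements say that $f_{(i,s),j}\coloneqq\delta_{ij}$ satisfies \eqref{eq:intertwine}, with $A'$ the path algebra of this quiver. Now apply Theorem~\ref{thm:class}(ii) and Proposition~\ref{prop:taulf}.

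For (ii), let $\lambda$ be the Perron--Frobenius eigenvalue of $a_++a_-$, with positive eigenvector $\xi$. The smallest eigenvalue of $C$ is $2-\lambda$. Define $\lambda'$ and $\xi'$ likewise. If $f\ne0$ is a non-negative solution of \eqref{eq:intertwine}, then $f\xi$ is a non-zero, non-negative eigenvector of $a'_++a'_-$ with eigenvalue $\lambda$. Hence $\lambda=\lambda'$.

For the converse we follow the proof of Furstenberg's lemma in symbolic dynamics; see \cite[Section 8.3]{LM}. If $\lambda=\lambda'=0$, then both quivers have one vertex and we take $f=1$. Suppose $\lambda=\lambda'>0$. Write $\xi=\xi_0+\xi_1$, with $\xi_0$ supported on the sources and $\xi_1$ on the sinks. Then
\[
a_+\xi_0=\lambda\xi_1,\qquad a_-\xi_1=\lambda\xi_0,\qquad a_+\xi_1=a_-\xi_0=0,
\]
and the same holds for $\xi'$. The real matrix $f\coloneqq(\xi'_0\xi_0^T+\xi'_1\xi_1^T)D$ therefore satisfies
\[
fa_+=\lambda\,\xi'_1\xi_0^TD=a'_+f,\qquad fa_-=\lambda\,\xi'_0\xi_1^TD=a'_-f.
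\]
It is block diagonal with respect to sources and sinks, and both blocks have positive entries. The block diagonal solutions of \eqref{eq:intertwine} form a subspace defined over $\mathbb{Q}$. So there is a rational, and hence an integer, solution with positive blocks. Theorem~\ref{thm:class}(ii) completes the proof.
\end{proof}

We close by explaining why we did not look for a Hopf coaction. The Taft coaction of \cite{HP} fixes the idempotents $e_i$ and the arrows of $Q$. In general, no coaction with this property produces locally free modules.

\begin{Example}\label{eg:nohopf}
Let $H$ be the Geiss--Leclerc--Schr\"oer algebra with quiver $1\xrightarrow{\alpha}2\xleftarrow{\beta}3$ and $\bc=(2,6,3)$. Suppose that $H$ is a comodule algebra over a finite dimensional Hopf algebra $T$, with $e_1,e_2,e_3,\alpha,\beta$ coinvariant. Equivalently, $H$ is a module algebra over $K=(T^*)^{\mathrm{op}}$, with these elements invariant.

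Then $H_2=e_2He_2=\Bbbk[\varepsilon]/\langle\varepsilon^6\rangle$ is a $K$-submodule. So are
\[
U_1\coloneqq\{w\in H_2\mid w\alpha\in\alpha H_1\}=\Bbbk[\varepsilon^3],\qquad
U_3\coloneqq\{w\in H_2\mid w\beta\in\beta H_3\}=\Bbbk[\varepsilon^2].
\]
For $K$-submodules $U,W\subseteq H_2$, the space $(U:W)\coloneqq\{w\in H_2\mid wW\subseteq U\}$ is again a submodule. This follows from the identity
\[
(k\cdot w)w'=\sum k_{(1)}\cdot\bigl(w\,(\sigma(k_{(2)})\cdot w')\bigr),
\]
where $\sigma$ is the antipode of $K$. One computes
\[
W\coloneqq(U_1+U_3:U_1)=\operatorname{span}\{1,\varepsilon^3,\varepsilon^4\},\qquad(U_1:W)=\Bbbk\varepsilon^3.
\]
Hence the coaction sends $\varepsilon^3$ into $T\otimes\varepsilon^3$.

Let $M$ be the simple $H$-module at the vertex $2$, and let $P$ be any non-zero $T$-module. The $H$-module $P\otimes M$ is non-zero, is concentrated at the vertex $2$, and is annihilated by $\varepsilon^3$. It is therefore not locally free. Theorem~\ref{thm:unfold} nevertheless applies to $H$, with $\tQ$ the $5$-subspace quiver.
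\end{Example}

\end{document}
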